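\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ne}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Ground states over cones: a short proof]{A short proof of the existence of ground states over cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueiredo, Ramos Quoirin and Silva proved that, under weak compactness and semicontinuity assumptions, a $C^1$ functional whose fibering maps have a common shape on an open cone has a ground state relative to that cone. We give a simpler proof. For fibering maps with a maximum, a connectedness argument next to one ray replaces the projection onto the Nehari set. For fibering maps with a local minimum, we need neither strong convergence nor the implicit function theorem, and two hypotheses can be dropped.
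\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many elliptic boundary value problems take the form $\Phi'(u)=0$, with $\Phi$ a $C^1$ functional on a Banach space $X$. A nontrivial solution of least energy is called a \emph{ground state}. One usually looks for it in the \emph{Nehari set}
\[
\Ne:=\{u\in X\setminus\{0\}: J(u)=0\},\qquad J(u):=\Phi'(u)u,
\]
which contains all nontrivial solutions. The classical theory \cite{FRQ,SW} requires every fibering map $\varphi_u(t):=\Phi(tu)$, $u\ne0$, to have the following shape:
\begin{itemize}
\item[(H1)] $\varphi_u$ has exactly one critical point $t_u>0$, and attains its global maximum there.
\end{itemize}
This is too much to ask even for the model problem
\[
-\Delta u=b(x)|u|^{p-2}u,\qquad u\in H_0^1(\Omega),\quad 2<p<2^*,
\]
if $b$ changes sign. In that case (H1) holds only on the cone where $\int_\Omega b|u|^p>0$.

Figueiredo, Ramos Quoirin and Silva \cite{FRS} showed that an open cone $Y$ is enough. By their main theorem \cite[Theorem 2.1]{FRS}, if (H1) and a weak compactness condition hold on $Y$, then $c:=\inf_{\Ne\cap Y}\Phi$ is achieved by a critical point. They reach the same conclusion for fibering maps having a global or a local minimum \cite[Theorems 2.2 and 2.3]{FRS}. The purpose of this note is to obtain these results, at full strength, by simpler means.

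Under (H1), a standard argument \cite{FRQ,FRS,SW}, which we keep, gives a minimizer $u$. The issue is why $u$ is critical, since $\Ne$ need not be a $C^1$ manifold. One can use a deformation lemma \cite{FP,W}, or prove that $w\mapsto t_w$ is continuous and differentiate the reduced functional $\Phi(t_ww)$ \cite{PSS,SW}. The proof in \cite{FRS} follows Liu, Wang and Wang \cite{LWW}. It perturbs $u$ in a descent direction $v$, shows that $t_{u+sv}$ stays close to $1$, and estimates the energy of the projected point $t_{u+sv}(u+sv)$. The shortest version that we know, in the recent work \cite[Section 2]{PRSS}, consists of a continuity lemma for the projection followed by this estimate.

Our proof does not examine the neighbouring rays. If $v$ is a descent direction, then $\Phi<c$ on a small rectangle of points $tu+sv$ with $s>0$. So $J$ has no zero there, and hence has only one sign. But $J$ changes sign along the edge $s=0$. This is the whole argument: it needs no projection, cut-off or deformation, and has one small parameter. The idea of pushing a piece of the ray in the direction $v$ is taken from \cite{LWW,FRS}. The use of connectedness is in the spirit of the mountain pass points of Hofer \cite{H} and Katriel \cite{K}, near which the set $\{\Phi<c\}$ is disconnected.

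The saving is larger for fibering maps with a local minimum. There the proof in \cite{FRS} first obtains strong convergence of a minimizing sequence from the hypothesis
\begin{itemize}
\item[(HJ)] $u_n\to u$ whenever $(u_n)\subset Y$, $u_n\rightharpoonup u$ and $J(u_n)\to J(u)$.
\end{itemize}
It then assumes that $J$ is $C^1$, and applies the implicit function theorem and a second order Taylor expansion. We use instead the weak lower semicontinuity of $J$ along a segment, and the minimum of a function on a compact interval. Neither (HJ) nor the differentiability of $J$ is needed.

The note is organized as follows. Section \ref{s:main} contains the three ground state theorems and their proofs, which use no result from the works above. Section \ref{s:further}, on which these proofs do not depend, concerns the remaining abstract theorem \cite[Theorem 2.4]{FRS}, about a critical point that is in general not a ground state. We show by an example that its statement needs one more hypothesis, and we prove it under that hypothesis.

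\subsection*{Notation}
\begin{itemize}
\item The arrows $\to$ and $\rightharpoonup$ stand for norm and weak convergence.
\item An \emph{open cone} is a norm-open set $Y\subset X\setminus\{0\}$ with $tY=Y$ for all $t>0$. Its weak closure and weak boundary are $\overline Y$ and $\partial Y$.
\item The \emph{ground state level} is the least value of $\Phi$ at a nonzero critical point.
\end{itemize}

\section{Main results}\label{s:main}

We keep the standing assumptions of \cite{FRS}. The Banach space $X$ is reflexive, $Y$ is a nonempty open cone, $\Phi\in C^1(X,\R)$ vanishes at $0$, and both $\Phi$ and $J$ are weakly lower semicontinuous. Note that $J$ is continuous and $J(tu)=t\varphi_u'(t)$. We put
\[
c:=\inf_{\Ne\cap Y}\Phi .
\]
The compactness condition at a finite level $d$ is:
\begin{itemize}
\item[(HY)$_d$] Every sequence $(u_n)\subset\Ne\cap Y$ with $\Phi(u_n)\to d$ has a subsequence converging weakly to a point of $Y$.
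\end{itemize}

All nonzero critical points lie in $\Ne$. Hence, once $c$ is achieved by a critical point, it is the ground state level provided that $\Phi\ge c$ on $\Ne\setminus Y$, and in particular if $\Ne\setminus Y$ is empty. This gives the last assertion of each theorem in this section.

\subsection{Fibering maps with a single critical point}

We begin with the main theorem, \cite[Theorem 2.1]{FRS}.

\begin{theorem}\label{t:max}
Suppose that {\rm(H1)} holds for all $u\in Y$ and that {\rm(HY)$_c$} holds. Then $c$ is positive and is achieved by a critical point of $\Phi$. If moreover $J$ has no zero in $X\setminus(Y\cup\{0\})$, then $c$ is the ground state level.
\end{theorem}

\begin{proof}
By (H1), for $w\in Y$ we have $\varphi_w'>0$ on $(0,t_w)$ and $\varphi_w'<0$ on $(t_w,\infty)$. In particular $\Ne\cap Y$ is nonempty and $\Phi>0$ on it. By (HY)$_c$ there is a minimizing sequence $(u_n)\subset\Ne\cap Y$ with $u_n\rightharpoonup w\in Y$. Each $u_n$ maximizes $\Phi$ on its ray, so
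\[
\Phi(tw)\le\liminf\Phi(tu_n)\le\lim\Phi(u_n)=c\qquad\text{for all }t>0.
\]
Thus $u:=t_ww\in\Ne\cap Y$ achieves $c$, and $c>0$.

If $\Phi'(u)\ne0$, pick $v$ with $\Phi'(u)v<0$. For a small $r\in(0,1)$, the open set $\{z\in Y:\Phi'(z)v<0\}$ contains $tu+sv$ whenever $|t-1|<r$ and $0\le s<r$. Hence
\[
\Phi(tu+sv)<\Phi(tu)\le c\qquad\text{for } |t-1|<r,\quad 0<s<r.
\]
By the definition of $c$, the continuous function $J(tu+sv)$ has no zero on this rectangle, so it has constant sign there. Letting $s\to0$, we find that $J(tu)=t\varphi_u'(t)$ does not change sign at $t=1$, a contradiction.
\end{proof}

\begin{rmk}\label{r:local}
The second paragraph uses (H1) only on the ray through $u$, and only near $u$. With $U$ and $d$ in place of $Y$ and $c$, it proves the following. \emph{Let $U\subset X\setminus\{0\}$ be open, let $u\in U$, and suppose that $\Phi\ge d$ on $\Ne\cap U$. If $\Phi(tu)\le d$ for $t$ near $1$ and $J(tu)$ changes sign at $t=1$, then $\Phi'(u)=0$.}
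\end{rmk}

The opposite shape is:
\begin{itemize}
\item[(H2)] $\varphi_u$ has exactly one critical point $t_u>0$, and attains its global minimum there.
\end{itemize}
Here the proof of \cite[Theorem 2.2]{FRS} is the direct method and needs no simplification. We include it for completeness.

\begin{theorem}\label{t:glob}
Suppose that {\rm(H2)} holds for all $u\in Y$, that $\Phi(u)\to\infty$ as $\|u\|\to\infty$ in $Y$, and that $\Phi\ge0$ on $\partial Y$. Then $c=\inf_Y\Phi<0$, and $c$ is achieved by a local minimizer of $\Phi$. If moreover $\Phi\ge0$ on $\Ne\setminus Y$, then $c$ is the ground state level.
\end{theorem}

\begin{proof}
For $w\in Y$ we have $\Phi(w)\ge\Phi(t_ww)\ge c$ and $\Phi(t_ww)<0$, so $c=\inf_Y\Phi<0$. A minimizing sequence is bounded, so a subsequence converges weakly to some $u\in\overline Y$ with $\Phi(u)\le c<0$. Then $u\notin\partial Y$, so $u$ lies in the open set $Y$ and minimizes $\Phi$ there.
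\end{proof}

\subsection{Fibering maps with several critical points}

We now allow any number of critical points, provided that the first one is a local minimum and is the lowest:
\begin{itemize}
\item[(H3$'$)] There is $t_u>0$ such that $\varphi_u'<0$ on $(0,t_u)$, $\varphi_u'>0$ on some interval $(t_u,t_u+\delta_u)$, and $\varphi_u(t_u)\le\varphi_u(t)$ for every critical point $t>0$ of $\varphi_u$.
\end{itemize}
This follows from condition (H3) of \cite{FRS}, which also requires $\varphi_u\in C^2(0,\infty)$, $\varphi_u''(t_u)>0$, and strict inequality at the other critical points. The next theorem therefore contains \cite[Theorem 2.3]{FRS}.

\begin{theorem}\label{t:loc}
Suppose that {\rm(H3$'$)} holds for all $u\in Y$ and that {\rm(HY)$_c$} holds. Then $c$ is negative and is achieved by a local minimizer of $\Phi$. If moreover $\Phi\ge0$ on $\Ne\setminus Y$, then $c$ is the ground state level.
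\end{theorem}

\begin{proof}
Since $\Phi(t_ww)<0$ for $w\in Y$, we have $c<0$. Take a minimizing sequence $(u_n)\subset\Ne\cap Y$. Replacing $u_n$ by $t_{u_n}u_n$ does not increase $\Phi$, so we may assume that $t_{u_n}=1$ and, by (HY)$_c$, that $u_n\rightharpoonup w\in Y$. Then
\[
J(tw)\le\liminf J(tu_n)\le0\qquad\text{for }0<t\le1.
\]
As $\varphi_w'>0$ just after $t_w$, this forces $t_w\ge1$. Hence $\Phi(t_ww)\le\Phi(w)\le\lim\Phi(u_n)=c$, and $u:=t_ww$ achieves $c$.

Fix $b>1$ with $J(bu)>0$, and let $z$ belong to the open neighbourhood $\{z\in Y:J(bz)>0\}$ of $u$. The map $\varphi_z$ decreases strictly near $0$ and $\varphi_z'(b)>0$, so its minimum on $[0,b]$ is attained at an interior point $\tau$. Then $\tau z\in\Ne\cap Y$, and
\[
\Phi(z)=\varphi_z(1)\ge\varphi_z(\tau)\ge c=\Phi(u).\qedhere
\]
\end{proof}

\section{A further critical point and an example}\label{s:further}

We keep the standing assumptions of Section \ref{s:main}. The last shape considered in \cite{FRS} is:
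\begin{itemize}
\item[(H4)] $\varphi_u\in C^2(0,\infty)$ has a critical point $s_u>0$ such that $\varphi_u''(s_u)<0$, $\varphi_u'<0$ on $(s_u,\infty)$, and $\varphi_u(s_u)\ge\varphi_u(t)$ for every critical point $t>0$ of $\varphi_u$.
\end{itemize}
When it holds on $Y$, put $\mathcal M:=\{s_uu:u\in Y\}$ and $d:=\inf_{\mathcal M}\Phi$.

According to \cite[Theorem 2.4]{FRS}, $d$ is achieved by a critical point if (H4), (HJ) and (HY)$_d$ hold and $J$ is $C^1$ in $Y$. The proof there identifies $u\mapsto s_u$ with a branch given by the implicit function theorem, but (H4) does not prevent $s_u$ from jumping. We therefore add the assumption that $\varphi_u$ has only one local maximum point, which is also used in \cite{PRSS}. It holds in \cite[Corollary 3.2]{FRS}, through which that paper applies the theorem.

\begin{theorem}\label{t:last}
Suppose that {\rm(H4)} holds for all $u\in Y$ and that {\rm(HY)$_d$} holds. Then $d$ is achieved on $\mathcal M$. If moreover $J$ is $C^1$ in $Y$ and, for all $u\in Y$, $s_u$ is the only local maximum point of $\varphi_u$ in $(0,\infty)$, then $d$ is achieved by a critical point of $\Phi$.
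\end{theorem}

\begin{proof}
Take $(u_n)\subset\mathcal M$ with $\Phi(u_n)\to d$ and $u_n\rightharpoonup w\in Y$. For $t<s_w$ close to $s_w$ we have $J(tw)>0$, so $J(tu_n)>0$ for large $n$. Then $t<s_{u_n}=1$, and $\varphi_{u_n}$ increases from $t$ to its next critical point, so (H4) gives $\Phi(tu_n)\le\Phi(u_n)$. Hence $\Phi(tw)\le d$. Letting $t\to s_w$, we see that $u:=s_ww$ achieves $d$.

Under the further assumptions, $\varphi_z''(1)=J'(z)z$ for $z\in\Ne\cap Y$. So the open set $U:=\{z\in Y:J'(z)z<0\}$ satisfies $\Ne\cap U=\mathcal M$, and Remark \ref{r:local} gives $\Phi'(u)=0$.
\end{proof}

\subsection*{A planar example}
The uniqueness assumption cannot simply be omitted. Let $X=\R^2$ and, for a small $\varepsilon\in(0,\frac12)$,
\[
\Phi(x,y)=2x+4y-x^2(1+3y+y^2),\qquad Y=\{(x,y):|y|<\varepsilon x\}.
\]
The standing assumptions, (HJ) and the smoothness of $J$ are automatic. For $|k|<\varepsilon$, the fibering map of $(1,k)$ is
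\[
\psi_k(t)=(2+4k)t-t^2-3kt^3-k^2t^4,\qquad\text{so that}\quad\psi_k(1)=1+k-k^2 .
\]

If $k\ge0$, then $\psi_k''<0$ on $(0,\infty)$ and $\psi_k$ has a single critical point $t_1>0$, so (H4) holds. Moreover $\psi_k(t_1)\ge\psi_k(1)\ge1+k/2$, and $t_1\to1$ as $k\to0$. For $k=0$ we have $t_1=1$ and $\psi_0(1)=1$.

If $k<0$, put $y=kt$ and $Q(y)=y^2+3y^3+y^4$. Then $k^2\psi_k(t)=k(2+4k)y-Q(y)$, and the critical points are given by
\[
Q'(y)=y(1+4y)(2+y)=k(2+4k).
\]
As $k\to0^-$, this cubic has three simple negative roots, namely $k+O(k^2)$, $-\frac14+O(k)$ and $-2+O(k)$. So $\psi_k$ has three nondegenerate critical points $0<t_1<t_2<t_3$, with $t_1=1+O(k)$ and $\psi_k'<0$ on $(t_3,\infty)$. Their values satisfy
\begin{gather*}
\psi_k(t_1)=\psi_k(1)+O(k^2)=1+k+O(k^2),\\
k^2\psi_k(t_2)\to-Q(-\tfrac14)=-\tfrac5{256},\qquad k^2\psi_k(t_3)\to-Q(-2)=4 .
\end{gather*}
For $\varepsilon$ small we thus have $\psi_k(t_1)\le1-|k|/2$, $\psi_k(t_2)\le0$ and $\psi_k(t_3)\ge2$, and (H4) holds with $s_{(1,k)}=t_3$.

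It follows that $d=1$, and that $(1,0)$ is the only point of $\Ne\cap Y$ at this level. If $(u_n)\subset\Ne\cap Y$ and $\Phi(u_n)\to1$, the same bounds show that the slopes of the $u_n$ tend to $0$ and that $u_n$ is eventually the first critical point on its ray. Hence $u_n\to(1,0)\in Y$, and (HY)$_d$ holds. All the hypotheses of \cite[Theorem 2.4]{FRS} are met, but $\partial_y\Phi(1,0)=1\ne0$.

\begin{thebibliography}{99}

\bibitem{FP} G. M. Figueiredo, M. T. O. Pimenta, Nehari method for locally Lipschitz functionals with examples in problems in the space of bounded variation functions, NoDEA Nonlinear Differential Equations Appl. 25 (2018), Paper No. 47.

\bibitem{FRQ} G. M. Figueiredo, H. Ramos Quoirin, Ground states of elliptic problems involving nonhomogeneous operators, Indiana Univ. Math. J. 65 (2016), 779--795.

\bibitem{FRS} G. M. Figueiredo, H. Ramos Quoirin, K. Silva, Ground states of elliptic problems over cones, arXiv:2011.07615 (2020). All statements and numbers quoted here refer to this version.

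\bibitem{H} H. Hofer, A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem, J. London Math. Soc. (2) 31 (1985), 566--570.

\bibitem{K} G. Katriel, Mountain pass theorems and global homeomorphism theorems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 189--209.

\bibitem{LWW} J. Liu, Y. Wang, Z.-Q. Wang, Solutions for quasilinear Schr\"odinger equations via the Nehari method, Comm. Partial Differential Equations 29 (2004), 879--901.

\bibitem{PRSS} D. S. Pereira, H. Ramos Quoirin, J. R. Santos J\'unior, K. Silva, Nehari type characterizations of the mountain pass level on cones, arXiv:2611.28326 (2026).

\bibitem{PSS} D. S. Pereira, J. R. Santos J\'unior, J. F. F. Silva, A new minimax theorem for a class of $C^1$-functionals, arXiv:2610.31262 (2026).

\bibitem{SW} A. Szulkin, T. Weth, The method of Nehari manifold, in: Handbook of Nonconvex Analysis and Applications, Int. Press, Somerville, MA, 2010, 597--632.

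\bibitem{W} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
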